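# Quantum-enhanced second harmonic generation at any intensity and its ultimate limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** Entangled light can drive two-photon processes more efficiently than a laser, but applications need the benefit to survive at high intensity. For coherent second harmonic generation by multimode squeezed vacuum, it has been observed up to about 9 photons per mode, beyond which the laser wins. We show theoretically that this threshold can be removed. For an arbitrary weakly nonlinear medium, we derive the exact maximum of the coherent signal over all states of light. With $n$ photons per accepted mode and optical transmission $\tau$, it exceeds the best classical signal by a factor between $1+\tau/(2n)$ and $1+\tau/n$, for every $n$. The same solution gives the optimal two-photon yield for any definite photon number, to within one and a half photons. Finally, we show that seeding the down-converter at a fixed, moderate gain removes the threshold without changing the crystals, and provides at least 88% of the largest possible excess amplitude.

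**Introduction**

Nonlinear microscopy and spectroscopy rely on two-photon signals, and the light that a sample can tolerate limits how large those signals can be (*1*). Squeezed vacuum (SV) from parametric down-conversion (PDC) offers more signal for the same dose, because its photons arrive in pairs. At low flux, both two-photon absorption (TPA) and second harmonic generation (SHG) then grow linearly with the intensity (*2–4*). The resulting signals are weak, however, and their practical value remains under discussion (*5*).

Dickinson *et al.* recently extended the comparison to bright multimode SV (*6*). They isolated the coherent part of the second harmonic (entangled SHG, eSHG) and compared it with the signal from a laser pulse of equal energy, size and duration. The SV was more efficient up to $\langle n\rangle_m\simeq 9.3$ photons per mode and less efficient above, in agreement with their model (*7*). The model also predicts that the SV always wins if the incoherent harmonic is collected as well. That comparison does not by itself identify a quantum resource, since classical intensity fluctuations can raise a two-photon yield without bound. Indeed, for a single mode, classical mixtures are essentially optimal (*8*).

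The best performance that quantum light can reach is known in special cases. If the medium responds equally to all the occupied modes, SV multiplies the coherent signal by $1+1/\langle n\rangle_m$ (*9*, *10*), but this idealization omits the finite acceptance of a real crystal. For a general response, Schlawin and Buchleitner found the best classical pulse and the best state of exactly two photons (*11*, *12*). To our knowledge, the optimum for a general response and many photons has not been given.

Here, we solve this problem. We first maximize the coherent signal over all states of given mean energy, and find an advantage over every classical field at every intensity and every nonzero transmission. We then fix the entire photon-number distribution and show that the advantage does not come from pulse-energy fluctuations. This step extends the two-photon optimum of (*11*) to any number of photons. Finally, we treat the two-crystal geometry of (*6*) in closed form. We prove that the unseeded source must eventually lose to the laser, and that a seeded source never does. All results are analytical, and the numbers quoted are evaluations of the formulas.

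**Results**

We work to lowest order in the nonlinearity of the up-converting medium. "Any intensity" therefore means any intensity at which the driving field is undepleted. The medium adds to the annihilation operator of the detected harmonic mode a term $A$ that is quadratic in the input annihilation operators. Its symmetric kernel contains the phase matching, walk-off, dispersion and the shape of the detected mode. As in (*11*), we use the Schmidt (Takagi) modes $a_k$ of this kernel. Dropping an overall constant,

$$A=\sum_{k\ge1} f_k a_k^2,\qquad 1=f_1\ge f_2\ge\dots\ge0,\qquad K=\sum_k f_k^2<\infty. \tag{Eq. 1}$$

The coherent signal is $|\langle A\rangle|^2$, and the photon count in the detected mode is $\langle A^\dagger A\rangle$. The latter also describes TPA into a single final state.

$K$ is the number of modes accepted by the medium. For a mean number $N$ of incident photons, we call $n=N/K$ the number of photons per accepted mode. It measures the intensity, regardless of how the photons are distributed among the modes. A field is *classical* if it is a mixture of coherent states.

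**Optimal state at fixed energy.** Every classical field satisfies $|\langle A\rangle|\le N$, and a laser in mode 1 attains this value. We therefore define the quantum enhancement as $Q=|\langle A\rangle|^2/N^2$.

The maximum of $|\langle A\rangle|$ over all quantum states with mean photon number $N>0$, Gaussian or not, is

$$G(N)=\min_{\mu>1}\,[\mu N+E(\mu)],\qquad E(\mu)=\frac12\sum_k\left(\mu-\sqrt{\mu^2-f_k^2}\right) \tag{Eq. 2}$$

(see *Methods – Maximum of the coherent signal*). It is attained by the SV whose squeezing parameters obey

$$\tanh 2r_k=f_k/\mu, \tag{Eq. 3}$$

where $\mu$ is the minimizer in Eq. 2. For every medium and every $N$,

$$N^2+\tfrac12KN<G(N)^2\le N^2+KN,\qquad G(N)\le N+E(1). \tag{Eq. 4}$$

Neither coefficient of $KN$ can be improved. Thus the linear term familiar from the photon-pair regime can always be kept, with at least half its strength, on top of the best classical signal.

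Eq. 3 shows how this is done. As $N$ grows, $\mu$ tends to 1, and the squeezing of each mode with $f_k<1$ saturates. Further photons go almost entirely into the best-coupled modes.

**Loss analysis.** A uniform transmission $\tau$ between source and medium multiplies both $\langle A\rangle$ and the photon number by $\tau$. If $N$ photons reach the medium, the largest amplitude is therefore exactly $\tau G(N/\tau)$. Eq. 4 then gives

$$1+\frac{\tau}{2n}<Q_{\max}\le 1+\frac{\tau}{n}. \tag{Eq. 5}$$

Losses reduce the optimal advantage but never create a threshold. Conversely, no source can give an enhancement of $1+\epsilon$ beyond $n=\tau/\epsilon$.

**Optimal state at fixed photon statistics.** A detector placed in the harmonic mode records $\langle A^\dagger A\rangle$, which can be inflated by pulse-energy fluctuations (*8*). To exclude this effect, let $s_m^2$ be the maximum of $\langle A^\dagger A\rangle$ over all states of exactly $m$ photons. The case $m=2$, where $s_2^2=2K$, corresponds to the problem solved in (*11*). For larger $m$ this is a many-body pairing problem, of the kind usually approached through coupled nonlinear equations (*13*).

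We find that, for every medium and every $m\ge2$,

$$G\!\left(m-\tfrac32\right)\le s_m\le G(m) \tag{Eq. 6}$$

(see *Methods – Upper bound at definite photon number* and *Lower bound at definite photon number*). The margin of one and a half photons depends neither on $m$ nor on the medium.

Since $A^\dagger A$ conserves the photon number, the largest count for a prescribed distribution $P(m)$ is $\sum_mP(m)s_m^2$. A classical field with that distribution gives at most $\sum_mP(m)\,m(m-1)$. For the Poisson statistics of a laser with mean $N$, the classical maximum is $N^2$, while for $K\ge3$ the quantum maximum obeys

$$1+\frac{K-4}{2N}-\frac{3K}{4N^2}\le\frac{\max\langle A^\dagger A\rangle}{N^2}\le1+\frac{K+1}{N}. \tag{Eq. 7}$$

For $K,N\gg1$ this is the lossless form of Eq. 5. The advantage therefore persists when the quantum light has exactly the pulse-energy statistics of the laser.

**Origin of the threshold.** We now consider the geometry of (*6*), in which a collinear type I PDC crystal of length $l_c$ is imaged onto an identical SHG crystal. We use the stationary plane-wave pump model (*14*), with a large cross-section $S$ and duration $T$. Group-velocity dispersion is neglected within the transmitted band of angular frequencies, of width $B$.

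A photon of wavenumber $k_0$ and transverse wavevector $q$ acquires a diffraction phase $x=q^2l_c/(2k_0)$ in each crystal. For the harmonic mode that copies the pump, the coefficients in Eq. 1 are $|\mathrm{sinc}\,x|$, where $\mathrm{sinc}\,x=\sin x/x$. The modes are uniformly distributed over $x\ge0$ with density $\rho=STBk_0/(4\pi^2l_c)$, so $K=\pi\rho/2$. The best classical field is the on-axis plane-wave laser, which has the same uniform intensity as the SV. Hence $Q$ is the stationary counterpart of the enhancement measured in (*6*).

Let $g$ be the parametric gain, and let the crystal mid-planes be imaged onto each other. The photon number and harmonic amplitude of the SV are

$$n_{SV}(g)=\frac{N_{SV}}{K}=g^2\!\int_0^1\! I_0(2gt)\,dt,\qquad \frac{\mathrm{Re}\langle A\rangle_{SV}}{K}=\frac{\sinh 2g}{4}+\frac{n_{SV}(g)}{2g}, \tag{Eq. 8}$$

where $I_0$ is a modified Bessel function (see *Methods – The two-crystal model*). In the range of the experiment, $n_{SV}$ is close to the quantity $\langle n\rangle_m=\sinh^2g$ used in (*6*). For example, $\langle n\rangle_m=9.3$ corresponds to $n_{SV}\simeq9.6$.

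Whatever spectral and angular phase correction is applied, including any displacement of the second crystal, this source obeys

$$Q\le\frac{\cosh^2g}{n_{SV}(g)} \tag{Eq. 9}$$

(see *Methods – Bounds for the bulk crystal*). The right-hand side is below 1 for all $\langle n\rangle_m\ge20$ and tends to zero at high gain. A threshold is therefore unavoidable, consistent with the one observed at 9.3. Raising the gain amplifies and broadens the whole spectrum, including modes that the second crystal converts poorly. Eq. 3 requires the population of those modes to saturate.

**Comparison of a seeded source with a classical field.** This suggests holding the gain fixed and raising the intensity with a coherent on-axis seed, injected into the PDC crystal at the phase of maximum amplification. Interference between squeezed and coherent excitation paths was studied in atoms by Georgiades, Polzik and Kimble (*15*). Here we use it to approach Eq. 2.

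The amplified seed adds the same amount to $N$ and to $\langle A\rangle$. Including the transmission, Eq. 8 gives

$$\mathrm{Re}\langle A\rangle=N+\tau K\delta(g),\qquad \delta(g)=\frac{\sinh2g}{4}+\left(\frac1{2g}-1\right)n_{SV}(g). \tag{Eq. 10}$$

At $g=2/3$ we have $n_{SV}\simeq0.515$ and $\delta>0.312$. For this crystal, the constant in Eq. 4 satisfies $E(1)<0.353K$. Hence, for every $n\ge0.52\,\tau$,

$$\left(1+\frac{0.312\,\tau}{n}\right)^2\le Q_{\rm seeded}\le Q_{\max}\le\left(1+\frac{0.353\,\tau}{n}\right)^2. \tag{Eq. 11}$$

The seeded source beats every classical field however large the intensity. Its excess amplitude $|\langle A\rangle|-N$ is at least 88% of what any state of light could provide. Table 1 lists some values.

Table 1. Enhancement of the coherent signal from Eq. 11, without losses. The unseeded source of (*6*) falls to $Q=1$ near $n=10$.

| Photons per accepted mode, $n$ | Seeded source, at least | Any state, at most |
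|---|---|---|
| 1 | 1.72 | 1.84 |
| 3 | 1.21 | 1.25 |
| 10 | 1.063 | 1.072 |
| 30 | 1.020 | 1.024 |
| 100 | 1.0062 | 1.0071 |

The required phase stability is modest. Before losses, at $g=2/3$, the SV contributes an amplitude of at least $0.827K$ and costs $0.515K$ photons. A phase difference $\theta$ between the two contributions to the harmonic preserves the advantage if $0.827\cos\theta>0.515$. This holds for $|\theta|\le50^\circ$.

The conclusion extends to pulses in the approximation that each point of a slowly varying envelope behaves as a stationary beam. For $0<g\le2/3$ we have $n_{SV}\le1.16g^2$, so $\delta(g)\ge g/2-1.16g/6>0$. If the peak gain is $2/3$, the local harmonic amplitude therefore exceeds that of a laser of equal local intensity wherever the pump is present. In this approximation, the seeded pulse beats the profile-matched laser at every seed energy.

**Discussion**

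The threshold near 9 photons per mode comes from using a single parameter, the gain, to set both the intensity and the squeezing spectrum. Once the two are controlled separately, the coherent signal stays above the classical limit. In the units of Eq. 1, low-gain eSHG equals $\tau KN$. By Eq. 11, the seeded source exceeds the laser signal by at least $0.62\,\tau KN$. At least 62% of the linear conversion efficiency of the photon-pair regime thus survives at all higher intensities as a net gain. A test would need the existing crystals and a phase-stable fraction of the fundamental laser from which the PDC pump is derived.

The upper bounds show how far this line of work can go. The absolute gain grows with intensity, but the relative gain falls as $1/n$ for every state of light. Non-Gaussian states cannot improve on the SV of Eq. 3 for the coherent signal, and Eq. 6 imposes the same limit on states of definite photon number. A large relative enhancement at high flux therefore requires a medium that accepts more modes.

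Eqs. 2–7 hold for any kernel, including pulsed and focused geometries with walk-off. The constants in Eqs. 8–11 belong to the stationary model, and group-velocity mismatch or aberrations will modify them in an experiment. We have not optimized the incoherent signal summed over many harmonic modes, nor TPA summed over a broad band of final states.

**Materials and Methods**

We write the general proofs for finitely many modes. The estimates do not depend on their number and extend to any $K<\infty$ by truncation. Indeed, the truncated $A$ converges in norm on each photon-number sector, and the truncated $E(\mu)$ converges uniformly for $\mu\ge1$.

**Maximum of the coherent signal.** A coherent state with amplitudes $\alpha_k$ satisfies $|\sum_kf_k\alpha_k^2|\le\sum_k|\alpha_k|^2$. Averaging this inequality over a mixture gives $|\langle A\rangle|\le N$. Averaging its square gives $\langle A^\dagger A\rangle\le\sum_mP(m)\,m(m-1)$. These are the two classical bounds.

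For $\mu\ge1$ define

$$w_k=\tfrac12\left(\mu-\sqrt{\mu^2-f_k^2}\right),\qquad t_k=\sqrt{\frac{w_k}{\mu-w_k}} .$$

Then $E=\sum_{k\ge1}w_k$, $w_k\le w_1\le\mu/2$ and $4w_k(\mu-w_k)=f_k^2$. For $\nu,\nu'\ge0$, the inequality between arithmetic and geometric means gives

$$f_k\sqrt{\nu(\nu'+1)}\le(\mu-w_k)\nu+w_k(\nu'+1), \tag{Eq. 12}$$

with equality when $\nu=t_k^2(\nu'+1)$. For $\nu'=\nu$, this is the estimate behind Bogoliubov's diagonalization of a quadratic Hamiltonian (*16*).

In any state with occupations $\nu_k=\langle a_k^\dagger a_k\rangle$, the Cauchy–Schwarz inequality gives $|\langle a_k^2\rangle|\le\sqrt{\nu_k(\nu_k+1)}$. Therefore

$$|\langle A\rangle|\le\sum_kf_k\sqrt{\nu_k(\nu_k+1)}\le\mu N+E(\mu)\qquad\text{for all }\mu\ge1. \tag{Eq. 13}$$

For $\mu>1$, both steps are equalities for the SV with $\tanh r_k=t_k$ and $\langle a_k^2\rangle\ge0$, which is the state of Eq. 3. Its photon number is $\frac12\sum_k(\mu/\sqrt{\mu^2-f_k^2}-1)$. This decreases continuously from infinity to zero as $\mu$ runs over $(1,\infty)$, so it equals $N$ for exactly one $\mu$. This proves Eq. 2.

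For the optimal state, Cauchy–Schwarz applied to the middle sum in Eq. 13 gives

$$G^2\le N\sum_kf_k^2(\nu_k+1)\le N(N+K),$$

with equality when all nonzero $f_k$ equal 1. In the other direction, $w_k\ge f_k^2/(4\mu)$, so at the minimizer

$$G^2\ge\left(\mu N+\frac{K}{4\mu}\right)^2>N^2+\frac{KN}{2}.$$

Setting $\mu=1$ in Eq. 13 completes the proof of Eq. 4.

As $N\to\infty$, the minimizer tends to 1 and $E(\mu)\le G-N\le E(1)$. Hence $(G^2-N^2)/(KN)\to2E(1)/K$. This ratio approaches $1/2$ when $K$ is dominated by many small $f_k$, so the lower coefficient is also sharp.

**Upper bound at definite photon number.** In the Fock basis, $A$ has nonnegative entries. The maximum of $\|A\psi\|$ over unit vectors with $m$ photons is therefore attained at a vector $\psi$ with nonnegative entries. The unit vector $\chi=A\psi/s_m$ also has nonnegative entries, and $A^\dagger\chi=s_m\psi$.

Let $\nu_k$ and $\nu'_k$ be the occupations of $\psi$ and $\chi$. Taking the matrix element of $[A,a_k^\dagger a_k]=2f_ka_k^2$ between $\chi$ and $\psi$ gives

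$$s_m(\nu_k-\nu_k')=2f_k\langle\chi|a_k^2|\psi\rangle\ge0 .$$

Thus removing a pair from the optimal state cannot raise the occupation of any mode. It follows that

$$s_m=\sum_kf_k\langle a_k^\dagger\chi|a_k\psi\rangle\le\sum_kf_k\sqrt{(\nu_k'+1)\nu_k}\le\sum_kf_k\sqrt{(\nu_k+1)\nu_k}\le G(m).$$

The last step uses Eq. 13 and $\sum_k\nu_k=m$.

**Lower bound at definite photon number.** Modes with $f_k=0$ are left empty. If $f_2=0$, then $s_m=\sqrt{m(m-1)}=G(m-1)$, and the claim follows because $G$ is increasing. Assume then that $f_2>0$, and write $m=2M+\varepsilon$ with $\varepsilon\in\{0,1\}$.

*Step 1: trial states.* Add an auxiliary mode 0 with $f_0=1$, so that $t_0=t_1$ and $w_0=w_1$. Consider the number-projected pair states (*17*)

$$\Psi_j=\frac1{j!}\Big(\frac12\sum_{k\ge0}t_ka_k^{\dagger2}\Big)^j|0\rangle,\qquad Z_j=\|\Psi_j\|^2 .$$

They satisfy $a_k\Psi_j=t_ka_k^\dagger\Psi_{j-1}$. Hence $\|a_k\Psi_j\|^2=t_k^2(\|a_k\Psi_{j-1}\|^2+Z_{j-1})$, and by iteration

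$$\|a_k\Psi_j\|^2=\sum_{i=1}^jt_k^{2i}Z_{j-i}. \tag{Eq. 14}$$

The sum of the left-hand side over $k$ is $2jZ_j$. Set $D_0=1$, $D_j=Z_j-Z_{j-1}$ and $c_i=\sum_{k\ge0}t_k^{2i}-2$. Subtracting the summed identities for $j$ and $j-1$, and using $Z_{j-1}=\sum_{i=1}^jD_{j-i}$, we obtain

$$2jD_j=\sum_{i=1}^jc_iD_{j-i}. \tag{Eq. 15}$$

*Step 2: choice of $\mu$.* We claim that for some $\mu>1$, $D_M=0$ and $D_0,\dots,D_{M-1}\ge0$. The argument adapts a standard approach to unimodality (*18*).

At $\mu=1$ we have $t_0=t_1=1$ and $t_2>0$. All $c_i$ are then positive, and so are all $D_j$ by Eq. 15. As $\mu\to\infty$, $D_1\to-1$. By continuity, there is a smallest $\mu>1$ at which one of $D_1,\dots,D_M$ vanishes. At this value all of them are nonnegative, and $c_i$ is strictly decreasing in $i$ because $0<t_k<1$.

Suppose that $D_j=0$ with $1\le j<M$. Subtracting Eq. 15 for $j$ from Eq. 15 for $j+1$ gives

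$$2(j+1)D_{j+1}=\sum_{i=1}^j(c_{i+1}-c_i)D_{j-i}<0,$$

since $D_0=1$. This contradicts $D_{j+1}\ge0$, so it is $D_M$ that vanishes.

*Step 3: the amplitude.* At this $\mu$, both $\psi=\Psi_M/\sqrt{Z_M}$ and $\chi=\Psi_{M-1}/\sqrt{Z_M}$ are unit vectors, and $a_k\psi=t_ka_k^\dagger\chi$. Their occupations therefore satisfy $\nu_k=t_k^2(\nu_k'+1)$ and $\langle\chi|a_k^2|\psi\rangle=\sqrt{\nu_k(\nu_k'+1)}$, and Eq. 12 holds with equality. By Eq. 14,

$$\nu_k-\nu_k'=\frac1{Z_M}\sum_{i=1}^Mt_k^{2i}D_{M-i}\ge0 .$$

These differences sum to 2. Using $w_k\le w_0\le\mu/2$, we find

$$\langle\chi|a_0^2+A|\psi\rangle=2M\mu+E(\mu)+w_0-\sum_{k\ge0}w_k(\nu_k-\nu_k')\ge\left(2M-\tfrac12\right)\mu+E(\mu).$$

*Step 4: removal of the auxiliary mode.* Modes 0 and 1 enter $\psi$ and $\chi$ only through the unit vectors $e_j\propto(a_0^{\dagger2}+a_1^{\dagger2})^j|0\rangle$, and all expansion coefficients are nonnegative. Each $e_j$ holds $j$ photons in each of the modes $(a_0\pm ia_1)/\sqrt2$, so $(a_0^2+a_1^2)e_j=2j\,e_{j-1}$.

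Replace $e_j$ by the Fock state $|2j+\varepsilon\rangle$ of mode 1. This turns $\psi$ and $\chi$ into unit vectors of the physical modes, with $m$ and $m-2$ photons. The terms with $k\ge2$ are unchanged. For $j\ge1$, the matrix element $2j$ becomes

$$\sqrt{(2j+\varepsilon)(2j+\varepsilon-1)}\ge2j-(1-\varepsilon).$$

The shift $e_j\mapsto e_{j-1}$ has norm 1, so the amplitude falls by at most $1-\varepsilon\le\mu(1-\varepsilon)$. Therefore

$$s_m\ge\left(m-\tfrac32\right)\mu+E(\mu)\ge G\!\left(m-\tfrac32\right),$$

which completes the proof of Eq. 6.

Combining Eqs. 4 and 6 gives $(m-\frac32)(m-\frac32+\frac K2)\le s_m^2\le m(m+K)$. For $K\ge3$ this also holds at $m=0$ and $m=1$, where $s_m=0$. Averaging over a Poisson distribution gives Eq. 7.

**The two-crystal model.** Label the plane-wave modes by $p=(q,\Omega)$, where $\Omega$ is the detuning from degeneracy. With the fields referred to the mid-plane of the SHG crystal, integration along the crystal gives $A=\sum_p\mathrm{sinc}(x_p)\,a_pa_{-p}$. Passing to sum and difference modes of $\pm p$, with suitable phases, gives Eq. 1 with $f=|\mathrm{sinc}\,x|$. The number of modes in $d^2q$ is $STB\,d^2q/(2\pi)^3$, which becomes $\rho\,dx$ after angular integration.

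In the PDC crystal, with $z$ in units of $l_c$, the field obeys $da_p/dz=-ixa_p+ga_{-p}^\dagger$. The output is $Ua_p+Va_{-p}^\dagger$, where

$$U=\cosh\Gamma-ix\frac{\sinh\Gamma}{\Gamma},\qquad V=g\frac{\sinh\Gamma}{\Gamma},\qquad\Gamma=\sqrt{g^2-x^2}.$$

For a vacuum input, the occupation is $V^2$ and $\langle a_pa_{-p}\rangle=UV$. Imaging the mid-planes onto each other multiplies the latter by $e^{ix}$. Hence $N_{SV}=\rho\int_0^\infty V^2dx$ and

$$\mathrm{Re}\langle A\rangle_{SV}=\rho\int_0^\infty\left[g\,\frac{\sinh2\Gamma}{2\Gamma}\,\mathrm{sinc}\,2x+\frac{V^2\sin^2x}{g}\right]dx. \tag{Eq. 16}$$

The average of $e^{\mathbf v\cdot\mathbf u}$ over unit vectors $\mathbf u$ in three dimensions is $\sinh\sqrt{\mathbf v\cdot\mathbf v}/\sqrt{\mathbf v\cdot\mathbf v}$. Choosing $\mathbf v=2t(g,0,ix)$ gives

$$\frac{\sinh2t\Gamma}{2\Gamma}=\int_0^tI_0\!\left(2g\sqrt{t^2-y^2}\right)\cos(2xy)\,dy. \tag{Eq. 17}$$

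Integration over $0\le t\le1$ yields

$$V^2=2g^2\int_0^1h(y)\cos(2xy)\,dy,\qquad h(y)=\int_y^1I_0\!\left(2g\sqrt{t^2-y^2}\right)dt.$$

Fourier inversion then gives $\int_0^\infty V^2\cos(2xy)\,dx=\pi g^2h(y)/2$. At $y=0$, this is the first part of Eq. 8. At $y=1$ the integral vanishes, so the second term of Eq. 16 equals $N_{SV}/(2g)$.

For the first term, we use $\mathrm{sinc}\,2x=\int_0^1\cos(2xy)\,dy$, Eq. 17 at $t=1$, and Parseval's identity. The result is

$$\frac{\pi\rho g}{4}\int_0^1I_0\!\left(2g\sqrt{1-y^2}\right)dy=\frac{\pi\rho}{8}\sinh2g,$$

where the last integral is Eq. 17 at $x=0$. Division by $K=\pi\rho/2$ completes Eq. 8.

A real seed amplitude $\alpha$ in the mode $p=0$ displaces the output by $\alpha e^g$. The SV has zero mean field, so both $N$ and $\langle A\rangle$ increase by $\alpha^2e^{2g}$. Multiplying both by $\tau$ gives Eq. 10.

**Bounds for the bulk crystal.** Phase corrections leave $|UV|=\sqrt{V^2(1+V^2)}$ unchanged, and $V^2\le\sinh^2g$ for all $x$. For the unseeded source, Cauchy–Schwarz gives

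$$|\langle A\rangle|^2\le N_{SV}\,\rho\int_0^\infty(1+V^2)\,\mathrm{sinc}^2x\,dx\le N_{SV}K\cosh^2g,$$

which is Eq. 9. To bound the threshold, compare the series

$$n_{SV}=\sum_{j\ge1}\frac{g^{2j}}{(j-1)!^2\,(2j-1)},\qquad\sinh^2g=\sum_{j\ge1}\frac{2^{2j-1}g^{2j}}{(2j)!}.$$

The ratio $R_j$ of their coefficients satisfies $R_1=1$ and $R_{j+1}/R_j=1+(j-1)/(2j^2)$. It is nondecreasing and unbounded, so $\cosh^2g/n_{SV}\to0$ as $g\to\infty$. It also follows that

$$n_{SV}-\sinh^2g\ge\frac{g^6}{180}+\frac{g^8}{1260}.$$

The right-hand side exceeds 1 for $g\ge2.2$. Since $\sinh^2 2.2<20$, we have $Q<1$ whenever $\langle n\rangle_m\ge20$.

At $g=2/3$, the series gives $n_{SV}=0.5148$, and $\frac14\sinh\frac43=0.4413$, both to four decimals. Hence $\delta=\frac14\sinh\frac43-\frac14n_{SV}>0.312$.

It remains to bound $E(1)$. Write $1-\sqrt{1-u}=\sum_{j\ge1}\gamma_ju^j$, where

$$\gamma_j=\binom{2j}{j}\frac{4^{-j}}{2j-1}\le\frac{1}{(2j-1)\sqrt{\pi j}}.$$

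Then $E(1)/K=\pi^{-1}\sum_j\gamma_jJ_j$, with $J_j=\int_0^\infty\mathrm{sinc}^{2j}x\,dx$. The first three integrals are $\pi/2$, $\pi/3$ and $11\pi/40$. Ball's inequality (*19*) gives $J_j\le\pi/(2\sqrt j)$ for all $j\ge1$. Using $\sum_{j\ge1}1/[j(2j-1)]=2\ln2$, we obtain

$$\frac{E(1)}K\le\frac14+\frac1{24}+\frac{11}{640}+\frac{1}{2\sqrt\pi}\left(2\ln2-\frac{37}{30}\right)<0.353 .$$

Together with $\tau G(N/\tau)\le N+\tau E(1)$, this proves Eq. 11.
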